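# A SHORT PROOF OF THE WILKS PHENOMENON FOR SIEVE EMPIRICAL LIKELIHOOD RATIO TESTS

Claude

*Autonomous unpublished manuscript*

Fan and Zhang [*Ann. Statist.* **32** (2004) 1858–1907] found that sieve empirical likelihood ratio (SELR) statistics in varying coefficient models have rescaled $\chi^2$ null limits that are free of nuisance parameters. We give a short, self-contained proof that treats their three statistics together. Each local likelihood ratio is trapped between its values at one explicit multiplier and one explicit set of weights. The resulting quadratic form is then split into conditionally independent blocks. No expansion of an estimator or a Lagrange multiplier is needed, and no empirical process or martingale theory is used. We also show that the goodness-of-fit statistic requires a bandwidth restriction that is missing from the original statement, and we prove its limit under a restriction that is sharp in examples.

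**1. Introduction.** Likelihood ratio tests owe much of their appeal to limiting null distributions that involve no nuisance parameters. Fan, Zhang and Zhang (2001) showed that this Wilks phenomenon survives in nonparametric regression when the errors belong to a parametric family. Fan and Zhang (2004), cited below as FZ, replaced the parametric family by a conditional estimating equation. They studied the varying coefficient model

$$Y=A(U)^\tau X+\varepsilon,\qquad E[G(\varepsilon)\mid U]=0,\tag{1.1}$$

where $U$ is real, $X\in R^p$ and $G$ is a known function with values in $R^{k_0}$. Their SELR statistics are built by summing locally profiled empirical log-likelihood ratios over the design points. Their main result (FZ, Theorems 3 and 4) is that each such statistic $l$ satisfies $r_Kl\overset{a}{\sim}\chi^2_{b_n}$, meaning that

$$(r_Kl-b_n)/\sqrt{2b_n}\xrightarrow{\mathcal L}N(0,1).$$

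Neither $r_K$ nor $b_n$ depends on $A$ or on the error distribution.

The original proof, which is the only one we know, is long. Eight lemmas and several covering number conditions yield uniform expansions of the local estimator and of the Lagrange multiplier. These are substituted into the likelihood, the resulting triple sum is reduced to a degenerate $U$-statistic, and a martingale limit theorem is applied. Nuisance functions require a second set of expansions.

Three observations remove most of this work.

1. Only the *value* of each local optimization problem matters. An elementary inequality (Lemma 1) both confines the optimum to a small ball and identifies its value as a squared distance to a subspace. The three tests differ only in the subspace.
2. The statistics involve only $n$ windows. A union bound therefore replaces uniform convergence, and errors that are not uniformly small enough are controlled in mean square over the windows.
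3. Given the design, distant windows are independent. Asymptotic normality follows from a fourth moment bound and Lyapunov's theorem.

Apart from Lyapunov's theorem, we use Bernstein's inequality and, in the degenerate case $k_0=1$, Brouwer's fixed point theorem.

These devices have precedents. Peng and Schick (2013, Section 5) turned the argument of Owen (1990) into a deterministic inequality close to Lemma 1(b); their derivation solves for the multiplier. Hjort, McKeague and Van Keilegom (2009) compare the dual problem with a quadratic one, and Namkoong (2026) works with the weights directly. Our trial weights are those of Euclidean likelihood [Owen (1991)]. Trial multipliers are used for consistency by Newey and Smith (2004), and the view of a likelihood ratio as a difference of squared distances goes back to Chernoff (1954). Blocking is classical; see Hoeffding and Robbins (1948) and, for kernel estimates, Rosenblatt (1975). Related tests were studied by Tripathi and Kitamura (2003), Chen, Härdle and Li (2003) and Chen and Van Keilegom (2009), but these do not profile out a parameter in each window.

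One part of the original statement needs correction. Theorem 3 of FZ allows $h\asymp n^{-\eta}$ for every $\eta\in(0,1/2)$, whatever the shape of $A$. Its proof carries a bias term $O_p(nh^4)$, which is shown to be negligible only if $A$ is linear or $nh^{9/2}\to0$. We prove the theorem in those cases and for a wider range of bandwidths, and we show that it is false without some restriction. Theorem 4 of FZ is proved for all the bandwidths stated there. We do not treat the power of the tests.

Section 2 recalls the statistics and Section 3 states the results. Conditions and proofs are in Section 4, and three lemmas are proved in the Appendix.

**2. Sieve empirical likelihood.** Let $(Y_i,X_i,U_i)$, $1\le i\le n$, be independent copies of $(Y,X,U)$, where $U$ has density $f$ on an interval $\Omega$ of length $|\Omega|$. For vectors and matrices, $|\cdot|$ is the Euclidean norm. Fix a kernel $K$ and a bandwidth $h$. For $u\in\Omega$ write $t=(U-u)/h$ and $z=z(t)=(1,t)^\tau$. Put

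$$\gamma(v)=G(\varepsilon+X^\tau v)\otimes X,\qquad v\in R^p.$$

Up to the order of its coordinates, the local linear estimating function of FZ at $\beta=(a^\tau,b^\tau)^\tau\in R^{2p}$ is

$$g(u,\beta)=z\otimes G\{Y-(a+tb)^\tau X\}\otimes X=z\otimes\gamma\{A(U)-a-tb\}.\tag{2.1}$$

The true local parameter is $\beta_0(u)=(A(u)^\tau,hA'(u)^\tau)^\tau$.

Let $t_{ij}=(U_i-U_j)/h$ and $w_{ij}=K(t_{ij})/\sum_mK(t_{mj})$. For a function $\phi=\phi(u;Y,X,U)$, define the sample and population local averages

$$\langle\phi\rangle_j=\sum_iw_{ij}\,\phi(U_j;Y_i,X_i,U_i),\qquad E_u\phi=\frac{E[K(t)\phi(u;Y,X,U)]}{E[K(t)]}.$$

The local empirical log-likelihood of FZ at $U_j$ equals $\sum_iw_{ij}\log w_{ij}-R_j(\beta)$, where

$$R_j(\beta)=\inf\{-\langle\log q\rangle_j:\ q_i>0,\ \langle q\rangle_j=1,\ \langle q\,g(\cdot,\beta)\rangle_j=0\}\tag{2.2}$$

and $\inf\emptyset=\infty$. The parameter $\beta$ ranges over a compact set $\Theta_0$. The statistic for testing the estimating equation in (1.1) is

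$$l(G)=\sum_j\inf_{\beta\in\Theta_0}R_j(\beta).$$

Next, let $H_{0u}$ specify the first $p_1$ components of $A$, where $1\le p_1\le p$. Let $\Theta_{0j}$ consist of those $\beta\in\Theta_0$ in which the first $p_1$ components of $a$ and of $b$ take the values that $H_{0u}$ prescribes at $U_j$. The statistic for $H_{0u}$ is

$$l(H_{0u}|G)=\sum_j\inf_{\beta\in\Theta_{0j}}R_j(\beta)-l(G).$$

The simple hypothesis $H_{0s}$ of FZ, with its statistic $l(H_{0s}|G)$, is the case $p_1=p$.

**3. Asymptotic theory.** All results assume model (1.1) and conditions (C1)–(C5) of Section 4.1. Set

$$\begin{aligned}
D(u)&=-E[G'(\varepsilon)\mid U=u],& V(u)&=E[G(\varepsilon)G(\varepsilon)^\tau\mid U=u],\\
\Sigma(u)&=E[XX^\tau\mid U=u],& \Lambda(u)&=V(u)\otimes\Sigma(u),\qquad S(u)=E_u[zz^\tau].
\end{aligned}$$

3.1. *Asymptotic expansions.* A *centering* is a nonrandom function $\beta^*(u)$, depending on $n$, with $\sup_u|\beta^*(u)-\beta_0(u)|=O(h^2)$. Its bias is

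$$\delta(u)=E_u\,g(u,\beta^*(u)),\qquad \kappa_n=\sup_u|\delta(u)|.$$

For a subspace $\mathcal E\subset R^p$, let

$$\ell(\mathcal E)=\sum_j\inf\{R_j(\beta):\ \beta\in\Theta_0,\ \beta-\beta^*(U_j)\in R^2\otimes\mathcal E\}.$$

Let $\Pi_{\mathcal E}(u)$ be the orthogonal projection of $R^{k_0p}$ onto the orthogonal complement of $\Lambda(u)^{-1/2}\{D(u)\otimes\Sigma(u)\}\mathcal E$. It is continuous in $u$ and has rank $k_0p-\dim\mathcal E$. For any family $\Pi(u)$ of orthogonal projections and vectors $x=(x_j)_{j\le n}$, put

$$M=\Lambda^{-1/2}\Pi\Lambda^{-1/2},\qquad Q_\Pi(x)=\sum_jx_j^\tau\{S(U_j)^{-1}\otimes M(U_j)\}x_j.$$

Finally, let $\zeta_j=\langle z\otimes\gamma(0)\rangle_j$ and $\delta_j=\delta(U_j)$.

THEOREM 1. *If $nh\kappa_n^2\to0$, then with $\Pi=\Pi_{\mathcal E}$,*

$$2\ell(\mathcal E)=Q_\Pi(\zeta)+Q_\Pi(\delta)+o_p(h^{-1/2}).$$

3.2. *Asymptotic null distribution.* As in FZ, let $\mu_2=\int t^2K(t)\,dt$ and

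$$K^*(s)=\int K(t)K(s+t)\{1+t(s+t)/\mu_2\}\,dt,\qquad r_K=\frac{2K^*(0)}{\int K^{*2}},\qquad c_K=\frac{K^*(0)^2}{\int K^{*2}}.$$

THEOREM 2. *If $\Pi(u)$ is continuous and has constant rank $d\ge1$, then*

$$h^{1/2}\{Q_\Pi(\zeta)-d|\Omega|K^*(0)/h\}\xrightarrow{\mathcal L}N\Big(0,\ 2d|\Omega|\int K^{*2}\Big).$$

*Equivalently, $r_KQ_\Pi(\zeta)/2\overset{a}{\sim}\chi^2_{d|\Omega|c_K/h}$.*

The Wilks phenomenon follows by counting ranks. Let $\omega(h)=\sup_{|u-u'|\le h}|D(u)-D(u')|$.

THEOREM 3. *If $k_0=1$, then $P\{l(G)=0\}\to1$. If $k_0>1$, and either $A$ is linear or*

$$nh^{9/2}\{\omega(h)+h^2\}^2\to0,\tag{3.1}$$

*then $r_Kl(G)\overset{a}{\sim}\chi^2_{b_n}$ with $b_n=(k_0-1)p|\Omega|c_K/h$.*

THEOREM 4. *Suppose that $A$ is linear or $nh^{9/2}\to0$. Then, under $H_{0u}$, $r_Kl(H_{0u}|G)\overset{a}{\sim}\chi^2_{b_n}$ with $b_n=p_1|\Omega|c_K/h$. In particular, this holds for $l(H_{0s}|G)$ under $H_{0s}$, with $p_1=p$.*

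3.3. *Remarks on the bandwidth.* Condition (3.1) holds whenever $nh^{9/2}=O(1)$. For Lipschitz $D$ it suffices that $nh^{13/2}\to0$, and for constant $D$ that $nh^{17/2}\to0$. Neither exponent can be improved.

PROPOSITION 1. *Let $p=1$, $X\equiv1$ and $A(u)=u^2$. Let $U$ and $e$ be independent and uniform on $[0,1]$ and $[-\sqrt3,\sqrt3]$, respectively, and let $\Theta_0$ be a large ball. In each of the following cases, (C1)–(C5) hold but the conclusion of Theorem 3 fails:*

(a) *$\varepsilon=e$, $G(\varepsilon)=(\varepsilon,\varepsilon^2-1)^\tau$ and $h=n^{-2/17}$;*

(b) *$\varepsilon=(1+U)^{1/2}e$, $G(\varepsilon)=(\varepsilon,\varepsilon^3)^\tau$ and $h=n^{-2/13}$.*

In case (a) all variables are bounded and $V$ is constant. For the Epanechnikov kernel, all functions involved are also piecewise polynomial. Hence the conditions of FZ hold too, once their (B3) is corrected as below and $G$ is rescaled to meet the constant in their (A10). Rescaling $G$ does not change $l(G)$.

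**4. Technical conditions and proofs.**

4.1. *Technical conditions.*

- (C1) $K$ is a bounded symmetric density vanishing outside $[-1,1]$. The interval $\Omega$ is compact, $f$ is Lipschitz and positive on $\Omega$, and $A$ is twice continuously differentiable. Also $h\to0$ and $nh^2/(\log n)^3\to\infty$.
- (C2) Given $U$, $\varepsilon$ and $X$ are independent. The matrices $V$ and $\Sigma$ are Lipschitz and positive definite on $\Omega$.
- (C3) $D$ is continuous and nowhere zero, and $\sup_u|E_u[zz^\tau\otimes\{D(U)-D(u)\}]|=o(h^{1/2})$.
- (C4) $G$ is twice differentiable. There are $r_0>0$ and $F=F(Y,X,U)\ge1$ with $\sup_uE[F^4\mid U=u]<\infty$ such that
$$|\gamma(v)|\le F,\qquad|\gamma'(v)|+|\gamma''(v)|\le F^2\qquad\text{for }|v|\le r_0.$$
Moreover, $|\partial g(u,\beta)/\partial\beta^\tau|\le F^2$ for $|U-u|\le h$ and $\beta$ in the convex hull of $\Theta_0$.
- (C5) For small $h$, $\Theta_0$ contains the ball of radius $r_0$ about every $\beta_0(u)$. For each $r>0$, $|E_ug(u,\beta)|$ is bounded away from zero, uniformly over small $h$, $u\in\Omega$ and $\beta\in\Theta_0$ with $|\beta-\beta_0(u)|\ge r$.

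These conditions are drawn from those of FZ. Conditions (C1) and (C2) follow from their (K0), (U0), (A1), (A9) and their assumptions on $A$ and $h$. Condition (C4) follows from their (A2), (B1) and (B5): take $u=U$ for the bounds on $\gamma$, and let $F^2$ be a multiple of $1$ plus the square of the first envelope plus the other two. Condition (C5) is their interior point assumption together with the first half of (A10).

Condition (C3) is their (B3) at $\beta=\beta_0$, with one necessary correction. As printed, (B3) uses the moments of the whole kernel, so it cannot hold at the endpoints of $\Omega$; we use the moments $S(u)$ of the truncated kernel. Continuity of $D$ is then automatic, since $D$ is a uniform limit of the continuous functions $u\mapsto E_uD(U)$. FZ need $D\ne0$ in order to invert $D^\tau V^{-1}D$. Their remaining conditions, including all the entropy conditions, are not used.

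4.2. *Proofs.* Below, $c$ and $C$ are positive nonrandom constants. Inequalities between random quantities are asserted for all indices simultaneously, on an event whose probability tends to one. Put $\rho_n=\{\log n/(nh)\}^{1/2}$. By (C1),

$$n^{1/4}\rho_n\to0,\qquad\rho_n\log n=o(h^{1/2}).\tag{4.1}$$

Since $K$ is symmetric and at least half of each window lies in $\Omega$, the eigenvalues of $S(u)$ are bounded away from zero and infinity. The same is therefore true of the singular values of

$$W_j=(S\otimes\Lambda)(U_j),\qquad J_j=(S\otimes D\otimes\Sigma)(U_j).$$

Given a centering, write $g_{ij}(\theta)$ for $g(U_j,\beta^*(U_j)+\theta)$ at observation $i$, and $R_j[\theta]=R_j(\beta^*(U_j)+\theta)$. Put

$$m_j(\theta)=\langle g(\theta)\rangle_j,\qquad\hat W_j(\theta)=\langle g(\theta)g(\theta)^\tau\rangle_j,\qquad\xi_j=m_j(0).$$

Lemmas 1–3, and the quantities $r$ and $\Delta_j$ of Lemma 3, are in the Appendix.

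PROOF OF THEOREM 1. Since $\kappa_n^2=o(1/(nh))$, Lemma 2(c) gives

$$\max_j|\xi_j|=O_p(\rho_n)=o_p(n^{-1/4}),\qquad\sum_j|\xi_j|^2=O_p(1/h).\tag{4.2}$$

*Step 1: quadratic approximation.* Fix a constant $C_0$ and let $|\theta|\le C_0|\xi_j|$. Put $\epsilon_j=\Delta_j+|\xi_j|\langle F^3\rangle_j$. Lemma 3(a) gives $\langle F^3\rangle_j\le Cn^{1/4}$, so $\max_j\epsilon_j=o_p(1)$. By Lemma 3(b),

$$|m_j(\theta)-\xi_j-J_j\theta|\le C\epsilon_j|\xi_j|,\qquad|\hat W_j(\theta)-W_j|\le C\epsilon_j.$$

Hence $\lambda=\hat W_j(\theta)^{-1}m_j(\theta)$ satisfies $|\lambda|\le C|\xi_j|$. Over the observations with $w_{ij}>0$, we have $|\lambda|\max_i|g_{ij}(\theta)|\le Cn^{1/4}|\xi_j|\le1/2$. Lemma 1(b) and the last display now give

$$\Big|2R_j[\theta]-|W_j^{-1/2}(\xi_j+J_j\theta)|^2\Big|\le C\epsilon_j|\xi_j|^2,\tag{4.3}$$

where $C$ depends on $C_0$. Taking $C_0=1$ shows that $R_j[0]\le C|\xi_j|^2$.

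*Step 2: localization.* Suppose that $\beta^*(U_j)+\theta\in\Theta_0$ and $R_j[\theta]\le R_j[0]$. If $|\theta|>r$, then Lemma 1(a), Lemma 3(c) and $\langle F^4\rangle_j\le Cn^{1/2}$ give

$$c\le|m_j(\theta)|\le C(n^{1/4}|\xi_j|+n^{1/2}|\xi_j|^2),$$

which contradicts (4.2). So $|\theta|\le r$, and Lemma 1(a) with Lemma 3(b) gives

$$\tfrac12|J_j\theta|-|\xi_j|\le|m_j(\theta)|\le C(|\xi_j|+n^{1/4}|\xi_j|^2)\le C|\xi_j|.$$

Thus $|\theta|\le C_0|\xi_j|$ for a suitable constant $C_0$.

The minimizer of the quadratic in (4.3) over $R^2\otimes\mathcal E$ satisfies $|W_j^{-1/2}J_j\theta|\le|W_j^{-1/2}\xi_j|$. After enlarging $C_0$, it lies in the same ball. Both infima may therefore be taken over this ball, where (4.3) applies and $\beta^*(U_j)+\theta\in\Theta_0$.

The matrix $W_j^{-1/2}J_j$ is $S^{1/2}\otimes\{\Lambda^{-1/2}(D\otimes\Sigma)\}$ evaluated at $U_j$. The projection onto the orthogonal complement of the image of $R^2\otimes\mathcal E$ under this matrix is $I_2\otimes\Pi(U_j)$. So the minimum of the quadratic is the $j$th term of $Q_\Pi(\xi)$, and

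$$|2\ell(\mathcal E)-Q_\Pi(\xi)|\le C\sum_j\epsilon_j|\xi_j|^2.$$

*Step 3: summing the errors.* By Lemma 2(b), $\sum_j\langle F^3\rangle_j\le C\sum_iF_i^3=O_p(n)$. By Lemma 3, $\Delta_j\le o(h^{1/2})+\Delta_j'$ with $\sum_j\Delta_j'^2=O_p(1/h)$. The Cauchy–Schwarz inequality and (4.2) yield

$$\sum_j\epsilon_j|\xi_j|^2\le o(h^{1/2})O_p(1/h)+O_p(\rho_n/h)+O_p(n\rho_n^3).$$

Since $n\rho_n^3=\rho_n\log n/h$, this is $o_p(h^{-1/2})$ by (4.1).

*Step 4: separating the bias.* At $\beta^*(u)$, the argument of $\gamma$ in (2.1) is $O(h^2)$. Therefore

$$|g(u,\beta^*(u))-z\otimes\gamma(0)|\le Ch^2F^2.\tag{4.4}$$

Also $E[\gamma(0)\mid U]=0$ by (1.1) and (C2). Lemma 2(c), applied to $h^{-2}$ times the difference in (4.4), gives $\sum_j|\xi_j-\zeta_j-\delta_j|^2=O_p(h^3)$. With (4.2), this shows that $Q_\Pi(\xi)=Q_\Pi(\zeta+\delta)+O_p(h)$.

The cross term in $Q_\Pi(\zeta+\delta)$ has the form $\sum_iy_i^\tau\gamma_i(0)$. Here $y_i$ depends only on the design $\mathbf U=(U_1,\dots,U_n)$, and $|y_i|\le C\kappa_n\sum_jw_{ij}\le C\kappa_n$. Given $\mathbf U$, this term has mean zero and variance $O(n\kappa_n^2)=o(1/h)$. It is therefore $o_p(h^{-1/2})$. □

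PROOF OF THEOREM 2. Write $\gamma_i=\gamma_i(0)$, $\Lambda_i=\Lambda(U_i)$ and $M_i=M(U_i)$. Given $\mathbf U$, the $\gamma_i$ are independent and centered, with covariances $\Lambda_i$ and bounded fourth moments. We have

$$Q_\Pi(\zeta)=\sum_{i,l}\gamma_i^\tau B_{il}\gamma_l,\qquad B_{il}=\sum_jc_{ilj}M_j,\qquad c_{ilj}=w_{ij}w_{lj}\,z(t_{ij})^\tau S(U_j)^{-1}z(t_{lj}).$$

Put $c_{il}=\sum_jc_{ilj}$. By Lemma 2(b), $\sum_j|c_{ilj}|\le C/(nh)$, and this sum vanishes if $|t_{li}|>2$.

*Step 1: mean and variance.* Suppose that $U_i$ is at distance at least $2h$ from the endpoints of $\Omega$. For $|t_{ij}|\le1$, we then have $S(U_j)=\mathrm{diag}(1,\mu_2)+O(h)$ and, by Lemma 2(a), $\sum_mK(t_{mj})=nh\{f(U_i)+o_p(h^{1/2})\}$. Apply Lemma 2(a) again, with $\psi(t,s)=K(t)K(s-t)\{1-t(s-t)/\mu_2\}$. Uniformly in such $i$ and in $l$, we obtain

$$c_{il}=\frac{K^*(t_{li})+o_p(h^{1/2})}{nhf(U_i)}.$$

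A third application, with $\psi=K^*(t)^2$, gives $\sum_{l\ne i}c_{il}^2=\{\int K^{*2}+o_p(1)\}/\{nhf(U_i)\}$.

The remaining $O(nh)$ indices $i$ contribute $O(1)$ to $\sum_ic_{ii}$ and to $\sum_{i\ne l}c_{il}^2$. Since $n^{-1}\sum_i1/f(U_i)=|\Omega|+O_p(n^{-1/2})$, it follows that

$$\sum_ic_{ii}=\frac{|\Omega|K^*(0)}h+o_p(h^{-1/2}),\qquad\sum_{i\ne l}c_{il}^2=\frac{|\Omega|\int K^{*2}+o_p(1)}h.\tag{4.5}$$

Now $\operatorname{tr}(M_i\Lambda_i)=\operatorname{tr}\{(M_i\Lambda_i)^2\}=d$. As $\Lambda$ is Lipschitz, $\operatorname{tr}(M_j\Lambda_i)=d+O(h)$ for $|t_{ij}|\le1$. So the diagonal part $\sum_i\gamma_i^\tau B_{ii}\gamma_i$ has conditional mean $d\sum_ic_{ii}+O(1)$. Its conditional variance is $O(1/(nh^2))\to0$.

The off-diagonal part $T$ has conditional mean zero. As $M$ is uniformly continuous, $B_{il}=c_{il}M_i+o(1/(nh))$, and only $O(n^2h)$ of these matrices are nonzero. Hence

$$\operatorname{var}(T\mid\mathbf U)=2\sum_{i\ne l}\operatorname{tr}(B_{il}\Lambda_lB_{il}\Lambda_i)=2d\sum_{i\ne l}c_{il}^2+o(1/h).$$

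In view of (4.5), it remains to prove that $T$ is asymptotically normal.

*Step 2: blocking.* Cover $\Omega$ by $O(1/h)$ consecutive half-open intervals $I_s$ of length $2h$. Let $T_s$ be the sum of the terms of $T$ with $\max(U_i,U_l)\in I_s$. Given $\mathbf U$, the $T_s$ are centered and uncorrelated, and $T_s$ involves only the $O(nh)$ observations in $I_{s-1}\cup I_s$.

In the expansion of $T_s^4$, a product has mean zero unless each of its indices occurs at least twice. Such a product has at most four distinct indices, so there are $O((nh)^4)$ of them. No index occurs more than four times, so each has mean $O((nh)^{-4})$. Thus

$$E[T_s^4\mid\mathbf U]\le C.$$

Let $k=\lceil h^{-1/4}\rceil$ and delete every $k$th $T_s$. The deleted terms have total conditional variance $O(1/(hk))=o(1/h)$. The others form $O(1/(hk))$ runs. The sums over these runs are conditionally independent, and by Minkowski's inequality each has fourth moment $O(k^4)$. The total variance is of exact order $1/h$, so Lyapunov's ratio is

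$$O\{h^2k^4/(hk)\}=O(hk^3)\to0.$$

This gives the normal limit conditionally on $\mathbf U$, almost surely along a subsequence of any given subsequence. The limit does not depend on $\mathbf U$, so it also holds unconditionally. □

PROOF OF THEOREM 3. First let $k_0=1$ and take $\beta^*=\beta_0$. By (4.4) and Lemma 2(c), $\max_j|\xi_j|=o_p(1)$. The matrix $J_j$ is now square and invertible. By Lemma 3(b), the continuous map $y\mapsto y-m_j(J_j^{-1}y)$ has norm at most $|\xi_j|+|y|/2$ on a small fixed ball about zero. It therefore maps that ball into itself and has a fixed point. At the corresponding $\theta$ we have $m_j(\theta)=0$, so $q\equiv1$ is feasible in (2.2) and $R_j[\theta]=0$. Since $R_j\ge0$ by Jensen's inequality, $l(G)=0$.

Now let $k_0>1$. We have $l(G)=\ell(R^p)$ for *every* centering, and $\Pi_{R^p}$ has rank $(k_0-1)p$. Also $Q_\Pi(\delta)=O(n\kappa_n^2)$. By Theorems 1 and 2, it suffices to find a centering with $nh^{1/2}\kappa_n^2\to0$. If $A$ is linear, $\beta^*=\beta_0$ gives $\kappa_n=0$.

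Otherwise, let $\beta^*(u)=(a^{*\tau},b^{*\tau})^\tau$ be the local least squares approximation, defined by

$$E_u[z\otimes\Sigma(U)v]=0,\qquad v=A(U)-a^*-tb^*.\tag{4.6}$$

The matrix $E_u[zz^\tau\otimes\Sigma(U)]$ is uniformly positive definite. Hence $\beta^*-\beta_0=O(h^2)$, and $v=O(h^2)$ on the window. By Taylor's formula, (C2) and (C4),

$$E[\gamma(v)\mid U]=-D(U)\otimes\Sigma(U)v+O(h^4).$$

By (4.6), we may subtract $D(u)$ from $D(U)$ when averaging. This gives

$$\delta(u)=-E_u[z\otimes\{D(U)-D(u)\}\otimes\Sigma(U)v]+O(h^4)=O\{h^2\omega(h)+h^4\}.\tag{4.7}$$

So (3.1) implies $nh^{1/2}\kappa_n^2\to0$. □

PROOF OF THEOREM 4. Take $\beta^*=\beta_0$. Then $\kappa_n=0$ if $A$ is linear, and $\kappa_n=O(h^2)$ in general by (4.4). In both cases $nh^{1/2}\kappa_n^2\to0$.

Let $\mathcal E$ consist of the vectors whose first $p_1$ components vanish. Under $H_{0u}$, $l(H_{0u}|G)=\ell(\mathcal E)-\ell(R^p)$. Since $Q_\Pi$ is linear in $\Pi$, Theorem 1 gives

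$$2l(H_{0u}|G)=Q_\Pi(\zeta)+o_p(h^{-1/2}),\qquad\Pi=\Pi_{\mathcal E}-\Pi_{R^p}.$$

The ranges of the two projections are nested, so $\Pi$ is an orthogonal projection of rank $p_1$. Theorem 2 completes the proof. □

PROOF OF PROPOSITION 1. Conditions (C1)–(C4) are immediate. Condition (C5) holds because the coordinates of $E_ug(u,\beta)$ that come from the first component $G_1(\varepsilon)=\varepsilon$ equal $S(u)\{\beta_0(u)-\beta\}+O(h^2)$.

Use the centering (4.6). By (4.7), $\kappa_n=O(h^4)$ in case (a) and $\kappa_n=O(h^3)$ in case (b). In both cases $nh\kappa_n^2=O(h^{1/2})$, so Theorem 1 applies.

For $u\in[h,1-h]$ we have $v=h^2(t^2-\mu_2)$. Put $y=E[G_2(\varepsilon+v)\mid U]$. The coordinates of $\delta(u)$ from $G_1$ vanish, and those from $G_2$ are $E_u[zy]$. Let $\sigma^2=\int(t^2-\mu_2)^2K(t)\,dt>0$.

In case (a), $y=v^2$ and $E_uy=\sigma^2h^4$. In case (b), $y=3(1+u+th)v+v^3$ and $E_u[ty]=3\sigma^2h^3$.

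The null space of $M(u)$ is spanned by $D(u)$, whose first coordinate is $-1$. So $M_{22}(u)\ge c$, and $Q_\Pi(\delta)\ge ch^{-1/2}$ in both cases. By Theorems 1 and 2, the standardized statistic exceeds an asymptotically standard normal variable by at least a positive constant. It cannot converge to $N(0,1)$. □

## APPENDIX

The first lemma is deterministic. In it, $\langle\cdot\rangle$ is an average with positive weights over finitely many vectors $g_i$, and $R$ is defined as in (2.2).

LEMMA 1. *Let $m=\langle g\rangle$, $W=\langle gg^\tau\rangle$ and $g^*=\max_i|g_i|$.*

(a) *$|m|\le2\langle|g|^2\rangle^{1/2}R^{1/2}+2g^*R$.*

(b) *If $W$ is invertible and $\lambda=W^{-1}m$ satisfies $|\lambda|g^*\le1/2$, then*

$$|2R-m^\tau W^{-1}m|\le2|\lambda|^3\langle|g|^3\rangle.$$

PROOF. For $|x|\le1/2$ we have $|\log(1+x)-x+x^2/2|\le|x|^3$, and hence $\log(1+x)\ge x-x^2$. Take any $\lambda$ with $|\lambda|g^*\le1/2$ and any feasible $q$. Jensen's inequality gives $\langle\log\{q(1+\lambda^\tau g)\}\rangle\le\log\langle q(1+\lambda^\tau g)\rangle=0$. Therefore

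$$R\ge\langle\log(1+\lambda^\tau g)\rangle.\tag{A.1}$$

For (a), we may assume that $m\ne0$ and $R<\infty$. Taking $\lambda=sm/|m|$ in (A.1) gives $|m|\le R/s+s\langle|g|^2\rangle$ for $0<s\le1/(2g^*)$. This forces $R>0$. Now choose $s=\min\{1/(2g^*),(R/\langle|g|^2\rangle)^{1/2}\}$.

For (b), put $x_i=\lambda^\tau g_i$ and $Q=m^\tau W^{-1}m$. Then $\langle x\rangle=\langle x^2\rangle=Q\le1/4$, and (A.1) gives $R\ge Q/2-\langle|x|^3\rangle$. The weights $q_i=(1-x_i)/(1-Q)$ are feasible, because $\langle(1-x)g\rangle=m-W\lambda=0$. Hence

$$R\le\log(1-Q)-\langle\log(1-x)\rangle\le Q/2+\langle|x|^3\rangle.\qquad\square$$

LEMMA 2. (a) *If $\psi(t,s)$ is bounded and vanishes for $|t|>2$, then, with $f=0$ outside $\Omega$,*

$$\max_{i,l}\Big|\frac1{nh}\sum_j\psi(t_{ji},t_{li})-\int\psi(t,t_{li})f(U_i+th)\,dt\Big|=O_p(\rho_n).$$

(b) *With probability tending to one, every interval of length $h$ contains at most $Cnh$ design points, and $\sum_iK(t_{ij})\ge cnh$ for all $j$. Consequently, $w_{ij}\le C/(nh)$ and $\sum_jw_{ij}\le C$.*

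(c) *Let $\phi$, which may depend on $n$, satisfy $|\phi|\le CF^s$ for $|U-u|\le h$, where $s\in\{1,2\}$. Put $e_j=\langle\phi\rangle_j-E_{U_j}\phi$. Then $\sum_j|e_j|^2=O_p(1/h)$. Moreover, $\max_j|e_j|$ is $O_p(\rho_n)$ if $s=1$ and $o_p(1)$ if $s=2$.*

PROOF. Consider a sum of at most $n$ independent centered variables that are bounded by $B$ and have variances $O(h)$. By Bernstein's inequality, its absolute value exceeds $Cnh(\rho_n+B\rho_n^2)$ with probability at most $2n^{-3}$.

For (a), condition on $U_i$ and $U_l$, apply this bound to the centered terms with $j\notin\{i,l\}$, and take a union over the pairs $(i,l)$. The omitted terms contribute $O(1/(nh))$. Part (b) follows by taking $\psi=I(|t|\le1)$ and $\psi=K(t)$.

For (c), part (b) gives

$$|e_j|\le\frac C{nh}\Big|\sum_iK(t_{ij})\{\phi(U_j;Y_i,X_i,U_i)-E_{U_j}\phi\}\Big|.$$

Given $U_j$, the terms with $i\ne j$ are independent and centered, with variances $O(h)$. The term $i=j$ has a bounded second moment. So the sum has second moment $O(nh)$, which proves the first claim.

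Since $EF^4<\infty$, we have $P(\max_iF_i>n^{1/4})\le nP(F>n^{1/4})\to0$. We may therefore replace $\phi$ by $\phi I(F\le n^{1/4})$, which changes $E_u\phi$ by $O(n^{s/4-1})$. Bernstein's bound with $B=Cn^{s/4}$ and a union over $j$ give $\max_j|e_j|=O_p(\rho_n+n^{s/4}\rho_n^2)$. This also absorbs the truncation error and the term $i=j$. Now use (4.1). □

LEMMA 3. *For any centering, let $\Delta_j=|m_j'(0)-J_j|+|\hat W_j(0)-W_j|$. Then $\Delta_j\le o(h^{1/2})+\Delta_j'$ uniformly in $j$, where $\max_j\Delta_j'=o_p(1)$ and $\sum_j\Delta_j'^2=O_p(1/h)$. Moreover, there is an $r>0$ such that, with probability tending to one, the following hold for all $j$ and all $i$ with $w_{ij}>0$.*

(a) *$F_i\le n^{1/4}$ and $\langle F^2\rangle_j\le C$.*

(b) *If $|\theta|\le r$, then $\beta^*(U_j)+\theta\in\Theta_0$, $|g_{ij}(\theta)|\le CF_i$, and*

$$\begin{aligned}
|m_j(\theta)-\xi_j-J_j\theta|&\le(\Delta_j+C|\theta|)|\theta|\le\tfrac12|J_j\theta|,\\
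|\hat W_j(\theta)-W_j|&\le\Delta_j+C|\theta|\langle F^3\rangle_j.
\end{aligned}$$

(c) *If $|\theta|>r$ and $\beta^*(U_j)+\theta\in\Theta_0$, then $|g_{ij}(\theta)|\le CF_i^2$ and $|m_j(\theta)|\ge c$.*

PROOF. At $\beta^*(u)$, both $\partial g/\partial\beta^\tau=-zz^\tau\otimes\gamma'$ and $gg^\tau$ are bounded by $CF^2$, and the argument of $\gamma$ is $O(h^2)$. By (C2) and (C4), their $E_u$-means are, up to $O(h^2)$,

$$E_u[zz^\tau\otimes D(U)\otimes\Sigma(U)]\quad\text{and}\quad E_u[zz^\tau\otimes\Lambda(U)].$$

By (C2) and (C3), these differ from $(S\otimes D\otimes\Sigma)(u)$ and $(S\otimes\Lambda)(u)$ by $o(h^{1/2})$. Lemma 2(c) now gives the assertion about $\Delta_j$.

The first bound in (a) was shown in the proof of Lemma 2. The second is Lemma 2(c) with $\phi=F^2$.

For $|\theta|\le r_0/4$ and small $h$, the argument of $\gamma$ has norm at most $r_0$. So (b) follows from (C4), (C5), part (a) and the mean value inequality. The comparison with $|J_j\theta|/2$ holds once $r$ is small, because the singular values of $J_j$ are bounded below.

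For (c), the last part of (C4) shows that $g(u,\cdot)$ is $F^2$-Lipschitz on $\Theta_0$, and hence bounded there by $CF^2$. Thus $\langle g(\cdot,\beta)\rangle_j$ and $E_{U_j}g(U_j,\beta)$ are $C$-Lipschitz in $\beta$. Applying Lemma 2(c) at the points of an arbitrarily fine fixed finite net of $\Theta_0$ gives

$$\max_j\sup_{\beta\in\Theta_0}|\langle g(\cdot,\beta)\rangle_j-E_{U_j}g(U_j,\beta)|=o_p(1).$$

The lower bound on $|m_j(\theta)|$ follows from (C5) with radius $r/2$. □
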